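# DUALITY FOR BOREL SUBGROUPS OF THE BAER-SPECKER GROUP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Göbel and Shelah used Martin's axiom to construct reflexive subgroups of $P=\mathbb Z^\omega$ with very few endomorphisms. We ask what part set theory plays in duality when the groups are definable. One explicit construction, which does not use the axiom of choice, represents the Galois connection of any symmetric $G_\delta$ relation on the Cantor set by the functor $\operatorname{Hom}(-,\mathbb Z)$ on subgroups of $P$. It also prescribes all homomorphisms between these subgroups. There are two contrasting consequences. First, every $\Pi^1_3$ sentence is equivalent to the reflexivity of a recursively defined $F_\sigma$ subgroup of $P$. One such group is reflexive if and only if all reals are constructible. Second, every countable ring that occurs as $\operatorname{End}G/\operatorname{Fin}G$ for a separable torsion-free group $G$ occurs for a reflexive $F_\sigma$ subgroup of $P$, and the theorem of Göbel and Shelah holds in ZF with $F_\sigma$ groups. Such examples cannot be $G_\delta$, nor carry any Polish group topology.

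## 1. Introduction

All groups are abelian. We write $G^*=\operatorname{Hom}(G,\mathbb Z)$ and call groups of this form *dual groups*. Following Bass [2], $G$ is *reflexive* if the evaluation map $G\to G^{**}$ is bijective. Homomorphisms of finite rank form the subgroup $\operatorname{Fin}(G,G')$ of $\operatorname{Hom}(G,G')$, and $\operatorname{Fin}G=\operatorname{Fin}(G,G)$. A torsion-free group is *separable* if each finite subset lies in a finitely generated summand. Dual groups and pure subgroups of products of copies of $\mathbb Z$ are separable [9].

Let $P=\mathbb Z^\omega$, with the product topology, and let $S$ be the subgroup generated by the unit vectors $\mathbf e_j$. The $\mathbb Z$-adic closure $\mathbb D$ of $S$ in $P$ consists of the sequences in which every $m\ge1$ divides almost all entries. The scalar product
$$\Phi(\mathbf h,\mathbf g)=\sum_j h_jg_j\qquad(\mathbf h\in\mathbb D,\ \mathbf g\in P)$$
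converges in the $\mathbb Z$-adic completion $\widehat{\mathbb Z}$. The symbol $\subseteq_*$ denotes a pure subgroup.

Eklof and Mekler [9, p. 455] asked whether $G\cong G\oplus\mathbb Z$ for every dual group of infinite rank. Göbel and Shelah found reflexive counterexamples under $\diamondsuit_{\aleph_1}$ [12], under CH [13] and under Martin's axiom [14]. In [14] the group and its dual are pure subgroups of $\mathbb D$ paired by $\Phi$, and every endomorphism is a scalar plus a map of finite rank. Without the demand of reflexivity, rings with free additive group can be realized modulo $\operatorname{Fin}$ in ZFC [5, 8]. For rigid subgroups of $P$ with large dual see [3, 6].

These constructions run through a well-ordered list of unwanted maps. They do not show whether set theory belongs to the groups or only to the method. We settle this for Borel subgroups of $P$. It turns out that ZFC cannot decide which of them are reflexive.

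**Theorem 1.1.** *For every $\Pi^1_3$ sentence $\psi$ there is a recursively defined $F_\sigma$ group $G$, with $S\subseteq G\subseteq_*\mathbb D$, for which ZFC proves*
$$G\text{ is reflexive}\iff G\text{ is a dual group}\iff\psi .$$

For example, $\psi$ may say that every real is constructible. The resulting group is reflexive in Gödel's universe, and it is not even a dual group if CH fails. Another group is reflexive exactly when $0^\#$ does not exist.

In contrast, pathological endomorphism rings need no additional hypothesis. Let $\mathfrak B$ be the ring of integer $\omega\times\omega$ matrices with finitely many nonzero entries in each row and each column. It acts from the right on $S$, $\mathbb D$ and $P$. Its elements of finite rank form the ideal $\mathfrak F$ of matrices with finitely many nonzero entries. Subrings are understood to contain $1$.

**Theorem 1.2.** *For a countable ring $R\neq0$ the following are equivalent.*

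(a) *$R$ is isomorphic to a pure subring of $\operatorname{End}G/\operatorname{Fin}G$ for some separable torsion-free group $G$, of any cardinality.*

(b) *$R$ is isomorphic to a pure subring of $\mathfrak B/\mathfrak F$.*

(c) *$R\cong\operatorname{End}H/\operatorname{Fin}H$ for a reflexive group $H$ such that $H$ and $H^*$ are pure $F_\sigma$ subgroups of $P$.*

So reflexivity and definability together exclude no countable ring. The additive group of $R$ need not be free, and the extension need not split.

Both theorems come from one construction. For a symmetric relation $\Gamma$ on $2^\omega$ and $C\subseteq2^\omega$ put
$$C^\perp=\{y\in2^\omega:(x,y)\notin\Gamma\text{ for all }x\in C\}.$$

**Theorem 1.3.** *(ZF) Let $A$ be a countable pure subring of $\mathfrak B$ containing $\mathfrak F$. Put $A_1=A$ and $A_2=A^\top$, the ring of transposes. Let $\Gamma$ be a symmetric $G_\delta$ relation on $2^\omega$. There are groups $G^d_C$ ($d=1,2$; $C\subseteq2^\omega$), strictly increasing with $C$, such that:*

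(i) *$S\subseteq G^d_C\subseteq_*\mathbb D$, and $G_C^d$ is $\aleph_1$-free and slender. If $C$ is $F_\sigma$, then so is $G^d_C$.*

(ii) *$\Phi$ identifies $(G^d_C)^*$ with $G^{3-d}_{C^\perp}$. Hence $G_C^d$ is reflexive if and only if $C=C^{\perp\perp}$.*

(iii) *$\operatorname{Hom}(G^d_C,G^d_{C'})$ equals $A_d+\operatorname{Fin}(G^d_C,G^d_{C'})$ if $C\subseteq C'$, and equals $\operatorname{Fin}(G^d_C,G^d_{C'})$ otherwise.*

The simplest case gives a definable form of [14, Theorem 1.2].

**Corollary 1.4.** *(ZF) There are slender $F_\sigma$ groups $S\subseteq H_d\subseteq_*\mathbb D$ ($d=1,2$), dual to each other under $\Phi$, with $\operatorname{End}H_d=\mathbb Z\oplus\operatorname{Fin}H_d$ and $H_d\not\cong H_d\oplus\mathbb Z$. Moreover, $\mathbb D$ has $2^{2^{\aleph_0}}$ pure reflexive subgroups with such endomorphism rings and only homomorphisms of finite rank between distinct ones.*

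Proposition 5.1 shows that $F_\sigma$ cannot be replaced by $G_\delta$ here or in Theorem 1.2.

We generate the groups by the branches of two finitely branching trees. A step in one tree changes the scalar product with some basic open sets of branches of the other. Most branches may do this only once at each point, and this keeps their scalar products integral. Since every permitted step is offered at every level, a functional that is not concentrated on finitely many branches would take continuum many values.

The setting of pairs inside $\mathbb D$ is taken from [14]. Infinite sums along branches are familiar from [5], and the counting argument goes back to Specker [19]. Duality as a Galois connection appears, for groups of sequences with support in an ideal, in Shelah [18]. Those groups have $S$ or $P$ as a summand. The form of (iii) is suggested by the Banach spaces of Gowers and Maurey [15]. For a different explicit pathological group see Rickard [17].

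## 2. The construction

We write $\mathbf g\equiv\mathbf h\pmod m$ for $\mathbf g-\mathbf h\in mP$. If $S\subseteq G\subseteq_*\mathbb D$, then $G=S+mG$ for all $m\ge1$, and homomorphisms from $G$ to $P$ or $\mathbb Z$ preserve congruences. Also $\Phi(\mathbf ha,\mathbf g)=\Phi(\mathbf h,\mathbf ga^\top)$ for $a\in\mathfrak B$, and $\widehat{\mathbb Z}/\mathbb Z$ is torsion-free. Countable subgroups of products of copies of $\mathbb Z$ are free, and pure subgroups of $P$ of finite rank are finitely generated summands [11].

In Sections 2–4 the ring $A$ comes with an enumeration, and $G_\delta$ and $F_\sigma$ sets come with codes. Whenever we make infinitely many selections, they are made from an enumerated countable set, and we take the first object that works. Thus the axiom of choice is not used.

We begin with a lemma of Amitsur [1]; compare also [4].

**Lemma 2.1.** *Let $b_1,\dots,b_k\in\mathfrak B$ be linearly independent modulo $\mathfrak F$, and let $E,E'\subseteq S$ be finite. There is $\mathbf w\in S$ orthogonal to $E$ such that $\mathbf wb_1,\dots,\mathbf wb_k$ are linearly independent modulo $\mathbb QE'$.*

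**Proof.** Regard the $b_i$ as maps from the orthogonal complement of $E$ in $\mathbb QS$ to $\mathbb QS/\mathbb QE'$. Every nontrivial combination of them has infinite rank. Choose $\mathbf w$ for which the span of the $\mathbf wb_i$ has maximal dimension $r$, say with basis $\mathbf wb_1,\dots,\mathbf wb_r$.

If $r<k$, then $\mathbf wb=0$ for some nontrivial combination $b$. Take $\mathbf z$ with $\mathbf zb$ outside that span. For almost all $\varepsilon\in\mathbb Q$ the vectors $(\mathbf w+\varepsilon\mathbf z)b_i$ ($i\le r$) and $\mathbf zb$ are independent. Since $(\mathbf w+\varepsilon\mathbf z)b=\varepsilon\mathbf zb$, this contradicts maximality. So $r=k$, and we clear denominators. $\square$

Choose a family $a_l\in A$ ($l\in\Lambda$) that is maximal independent modulo $\mathfrak F$, where $\Lambda$ is an initial segment of $\omega$ and $a_0=1$. Put $\Lambda_n=\{l\in\Lambda:l<n\}$. Odd integers belong to *side 1* and even integers to *side 2*. Let $a_l^{(n)}$ be $a_l$ for odd $n$ and $a_l^\top$ for even $n$.

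Fix a symmetric set $\Gamma_0$ of pairs of finite 0-1 sequences such that
$$(x,y)\in\Gamma\iff(x{\restriction}k,y{\restriction}k)\in\Gamma_0\text{ for infinitely many }k.$$
To obtain it, write $\Gamma$ as a decreasing intersection of open sets $U_i$. For a pair of length $k$, count the $i<k$ such that $U_i$ contains all its extensions. Take the pairs at which this count increases, and symmetrize.

### The trees

We define finite sets $T_n$ of *nodes*. The odd levels form one tree and the even levels another. Each of $T_{-1}$ and $T_0$ consists of a root.

Suppose $T_{n-1}$ and $T_n$ are defined, where $n\ge0$. The set $\Omega_n$ of *places* of level $n$ consists of the pairs $(n,j)$ with $j<n$ and the pairs $(s,l)$ with $s\in T_n$ and $l\in\Lambda_n$. Thus $\Omega_0=\emptyset$. For $m\le n$ on the same side, we say that $(n,j)$ *lies above* $(m,j)$. Likewise, $(s,l)$ lies above $(r,l)$ if $r$ is $s$ or an ancestor of $s$.

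Each $t\in T_{n+1}$ will have a parent $t^-\in T_{n-1}$ and a *label* $\xi_t:\Omega_n\to\omega$. We say that $t$ *hits* $\pi$ if $\xi_t(\pi)\ne0$. There are two kinds of nodes.

* **Free nodes.** The roots are free. Let $s\in T_{n-1}$ be free. Let $\xi:\Omega_n\to\{0,\dots,n\}$ vanish at all places lying above a place hit by $s$ or by an ancestor of $s$. For each such pair there is a free node with parent $s$ and label $\xi$.
* **Coding nodes.** These are the 0-1 sequences $t$ of length $n+1$. The parent of $t$ is $t{\restriction}(n-1)$ if $n\ge2$, and the root otherwise. Put $\xi_t(s,l)=n^l$ if $s$ is a coding node and $(t{\restriction}k,s{\restriction}k)\in\Gamma_0$ for $k=\lfloor n/2\rfloor$. At all other places $\xi_t$ is zero.

Let $X^d$ be the compact space of infinite branches on side $d$, and write $x_n$ for the node of $x$ on level $n$. Then $X^d=Y^d\sqcup2^\omega$, where $Y^d$ consists of the free branches and $2^\omega$ is identified with the coding branches. For $n\ge1$, a free node of level $n-1$ has a child with label $0$ and a child hitting $(n,n-1)$. So $Y^d$ is a Cantor set. Two branches on opposite sides are *linked* if both are coding branches and they are related by $\Gamma$.

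Put $\Omega^d=\omega\sqcup(X^d\times\Lambda)$, with $\omega$ and $\Lambda$ discrete. For large $n$ on side $d$, a point $\alpha\in\Omega^d$ determines a place $\alpha|n$. It is $(n,j)$ if $\alpha=j$, and $(x_n,l)$ if $\alpha=(x,l)$. The sets
$$[\pi]=\{\alpha:\alpha|n=\pi\}\qquad(\pi\in\Omega_n)$$
are nonempty, compact and open, and they form a base. Any two are disjoint or nested.

A free branch hits $\alpha|n$ for at most one $n$. Together with the definition of the coding labels, this gives the following for $x\in X^d$ and $\alpha\in\Omega^{3-d}$:

(2.1) *$x_{n+1}$ hits $\alpha|n$ for infinitely many $n$ if and only if $\alpha=(y,l)$ with $y$ linked to $x$.*

**Lemma 2.2.** *Let $W$ be a set of places of side $d$. Either $W$ has infinitely many members $\pi$ with pairwise disjoint sets $[\pi]$, or some finite subset of $\Omega^d$ meets $[\pi]$ for every $\pi\in W$.*

**Proof.** Call $O\subseteq\Omega^d$ large if no finite set meets all $[\pi]\subseteq O$ with $\pi\in W$. A large set $O$ contains two disjoint sets $[\pi],[\pi']$ with $\pi,\pi'\in W$, because a chain of nonempty compact sets has a common point. Every basic set inside $O$ lies in $[\pi]$, lies in $O\setminus[\pi]$, or contains $[\pi]$. Hence $[\pi]$ or $O\setminus[\pi]$ is large. In either case $O$ contains a set $[\pi'']$ with $\pi''\in W$ and a large set disjoint from it. If $\Omega^d$ is large, iteration gives the first alternative. $\square$

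### The vectors

Order the nodes by level. Within each level, put the free nodes with label $0$ last. We define $\mathbf v_t\in S$ along this order, starting with $\mathbf v_t=0$ for the roots. To the places of level $n$ we attach the vectors
$$\mathbf v_{(n,j)}=\mathbf e_j,\qquad \mathbf v_{(s,l)}=\mathbf v_sa_l^{(n)}.$$

Assume inductively that the $\mathbf v_\pi$ ($\pi\in\Omega_n$) are linearly independent. The form $\Phi$ is positive definite on their rational span. So there are an integer $M_n\ge1$ and vectors $\mathbf u_\pi\in S$ *in this span* such that
$$\Phi(\mathbf u_\pi,\mathbf v_{\pi'})=M_n\delta_{\pi\pi'}\qquad(\pi,\pi'\in\Omega_n).$$
Put $Q_n=n!\,M_n$. For $t\in T_{n+1}$ let
$$\mathbf u_t=\sum_\pi\xi_t(\pi)\mathbf u_\pi,\qquad q_t=p_tQ_n,\qquad \mathbf v_t=\mathbf v_{t^-}+p_t\mathbf u_t+q_t\mathbf w_t,$$
where $p_t\ge1$ and $\mathbf w_t\in S$ are chosen as follows.

(I) The integer $p_t$ is a multiple of all earlier $q_r$. It exceeds the absolute value of each coordinate of every sum of at most $n$ vectors $\pm\mathbf e_j$ or $\pm\mathbf v_ra_l^{(n+1)}$, with $r$ earlier than $t$ and $l\in\Lambda_n$.

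(II) The vector $\mathbf w_t$ is orthogonal to all $\mathbf v_\pi$ with $\pi\in\Omega_n$. The vectors $\mathbf w_ta_l^{(n+1)}$ ($l\in\Lambda_{n+1}$) are independent modulo the rational span of the $\mathbf e_j$, $\mathbf u_ta_l^{(n+1)}$ and $\mathbf v_ra_l^{(n+1)}$, where $j\le n$, $l\in\Lambda_{n+1}$ and $r$ is earlier than $t$.

Lemma 2.1 provides $\mathbf w_t$. The vectors attached to $\Omega_{n+1}$ are again independent: apply (II) to the latest node occurring in a linear relation. This completes the recursion, and
$$\Phi(\mathbf v_t-\mathbf v_{t^-},\mathbf v_\pi)=p_tM_n\,\xi_t(\pi)\qquad(t\in T_{n+1},\ \pi\in\Omega_n).\tag{2.2}$$

Let $x\in X^d$. By (2.1) and (2.2), each coordinate of $\mathbf v_{x_n}$ is eventually constant. Let $\mathbf v_x\in P$ be the coordinatewise limit. For any node $t\in T_{n+1}$ on side $d$, condition (I) gives, modulo $q_t$,
$$\mathbf v_x\equiv\begin{cases}\mathbf v_{x_{n+1}}&\text{if }x_{n+1}\text{ is earlier than }t,\\ \mathbf v_{x_{n-1}}+p_t\mathbf u_t&\text{if }x_{n+1}=t,\\ \mathbf v_{x_{n-1}}&\text{if }x_{n+1}\text{ is later than }t.\end{cases}\tag{2.3}$$

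For $\alpha\in\Omega^d$ put $\mathbf v_\alpha=\mathbf e_j$ if $\alpha=j$, and $\mathbf v_\alpha=\mathbf v_xa_l^{(d)}$ if $\alpha=(x,l)$. The nodes of $x$ above level $n$ come after all of $T_{n+1}$. Therefore
$$\mathbf v_\alpha\equiv\mathbf v_{\alpha|n}\pmod{Q_n}\tag{2.4}$$
whenever $\alpha|n$ is defined. In particular $\mathbf v_\alpha\in\mathbb D$.

If $\mathbf g=\sum\lambda_\alpha\mathbf v_\alpha$ is a finite sum with integer coefficients, then for large $n$ on side $d$ and all $\pi\in\Omega_n$ we get
$$\Phi(\mathbf u_\pi,\mathbf g)\equiv M_n\sum_{\alpha\in[\pi]}\lambda_\alpha\pmod{n!\,M_n}.\tag{2.5}$$
Hence the $\mathbf v_\alpha$ ($\alpha\in\Omega^d$) are linearly independent. For $\mathbf g$ in their rational span, $\operatorname{supp}\mathbf g$ denotes the set of $\alpha$ with nonzero coefficient.

**Definition 2.3.** $G^d_C$ is the pure subgroup of $P$ generated by the $\mathbf v_\alpha$ with $\alpha\in\omega\sqcup((Y^d\cup C)\times\Lambda)$. We abbreviate $\overline G^d=G^d_{2^\omega}$.

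These groups increase strictly with $C$, and $S\subseteq G^d_C\subseteq_*\mathbb D$. They are invariant under $A_d$, because each element of $A$ has a nonzero multiple in $\sum_l\mathbb Za_l+\mathfrak F$, and $P\mathfrak F\subseteq S$.

For $k\ge1$, let $K^d_k$ be the set of all $\mathbf h\in P$ such that $k!\,\mathbf h$ is a sum of at most $k\cdot k!$ terms $\pm\mathbf e_j$ or $\pm\mathbf v_xa_l^{(d)}$, where $j<k$, $x\in X^d$ and $l\in\Lambda_k$.

**Lemma 2.4.** *Each $K^d_k$ is closed in $P$, both in the product topology and in the $\mathbb Z$-adic topology, and $\bigcup_kK^d_k=\overline G^d$. Theorem 1.3(i) holds.*

**Proof.** By (2.4), the maps $x\mapsto\mathbf v_xa_l^{(d)}$ are continuous from $X^d$ to $\widehat{\mathbb Z}^\omega$ with its product topology. So the sums in the definition form a compact subset of $\widehat{\mathbb Z}^\omega$. The map $\mathbf h\mapsto k!\,\mathbf h$ from $P$ to $\widehat{\mathbb Z}^\omega$ is continuous for both topologies on $P$. Hence $K_k^d$ is closed, and the union is clearly $\overline G^d$.

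If $C$ is an increasing union of compact sets $C_k$, allow only $x\in Y^d\cup C_k$ in the definition of $K^d_k$. The same argument shows that $G^d_C$ is $F_\sigma$. All subgroups of $P$ are $\aleph_1$-free.

It remains to show that $\overline G^d$ is slender. Suppose $\varphi:P\to\overline G^d$ satisfies $\mathbf h_k=\mathbf e_{j_k}\varphi\ne0$ for $j_1<j_2<\cdots$. The coefficients of elements of $K^d_k$ are bounded by $k$, so each coset of $\mathbb Z\mathbf h_k$ meets $K^d_k$ in a finite set. We can therefore choose positive integers $z_k,m_k$ recursively, with $m_i\mid z_k$ for $i<k$, such that
$$\Big(\sum_{i\le k}z_i\mathbf h_i+m_kP\Big)\cap K^d_k=\emptyset .$$
Then $(\sum_kz_k\mathbf e_{j_k})\varphi$ lies in no $K^d_k$, a contradiction. $\square$

## 3. The dual groups

The arguments for the two sides are the same, so we take $d=1$.

**Lemma 3.1.** *Let $x\in X^1$, and let $\mathbf g=\sum_{y,l}\kappa_{y,l}\mathbf v_ya_l^\top$ be a finite sum with $y\in X^2$ and $\kappa_{y,l}\in\mathbb Z$. Then $\Phi(\mathbf v_x,\mathbf g)\in\mathbb Z$ if and only if $\kappa_{y,l}=0$ for all $y$ linked to $x$ and all $l$.*

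**Proof.** In $\Phi(\mathbf v_x,\mathbf g)$ replace each branch by its last node of level at most $n$, and call the resulting integer $\gamma_n$. By (2.4), $\gamma_n$ converges to $\Phi(\mathbf v_x,\mathbf g)$ in $\widehat{\mathbb Z}$. For large $n$ the finitely many branches $y$ have separated, and (2.2) gives
$$\gamma_{n+1}-\gamma_n=\sum_{t\in T_{n+1}}p_tM_nc_t,$$
where
$$c_t=\begin{cases}\sum_{y,l}\kappa_{y,l}\,\xi_t(y_n,l)&\text{if $n$ is even and }t=x_{n+1},\\ \sum_l\kappa_{y,l}\,\xi_t(x_n,l)&\text{if $n$ is odd and }t=y_{n+1},\\ 0&\text{otherwise.}\end{cases}$$

If no $y$ occurring in $\mathbf g$ is linked to $x$, then almost all $c_t$ vanish by (2.1), and the limit is an integer. If some such $y$ is linked to $x$, then $c_{y_{n+1}}=\sum_l\kappa_{y,l}n^l\ne0$ for infinitely many odd $n$. We show that the limit is then not an integer.

The $|c_t|$ are bounded by a polynomial in $n$. So there is $N\ge2$ such that the formula above holds and $|p_tM_nc_t|\le q_t/4$ for all $n\ge N$. Let $z=\Phi(\mathbf v_x,\mathbf g)-\gamma_N$. Let $z_t$ be the sum of the terms belonging to the nodes above level $N$, up to and including $t$. By (I), $z_t\equiv z\pmod{q_t}$. The $q_t$ at least double from one node to the next, so $|z_t|\le q_t/2$. If $z$ were an integer, we would have $z_t=z$ as soon as $q_t>2|z|$. Then almost all $c_t$ would vanish, which is false. $\square$

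**Main Lemma 3.2.** *Every homomorphism $f:G^1_\emptyset\to\mathbb Z$ has the form $\Phi(\ ,\mathbf f)$ with $\mathbf f\in\overline G^2$.*

**Proof.** Let $\mathbf f\in P$ have coordinates $f_j=f(\mathbf e_j)$. The maps $f$ and $\Phi(\ ,\mathbf f)$ agree on $S$. They therefore agree modulo every $m$, and so they are equal.

Call a place $\pi$ of even level $n$ *visible* if $f(\mathbf u_\pi)\not\equiv0\pmod{Q_n}$. We apply Lemma 2.2 to the visible places.

Suppose first that there are visible places $\pi_k$ ($k\in\omega$) with pairwise disjoint sets $[\pi_k]$. We may assume that their levels $n_k$ increase strictly. For $I\subseteq\omega$, let $x^I\in Y^1$ be the branch whose label on $\Omega_{n_k}$ is the characteristic function of $\{\pi_k\}$ for $k\in I$, all other labels being $0$. Disjointness makes these labels admissible.

Let $k$ be the least element of the symmetric difference of $I$ and $J$, say $k\in I$, and let $t=x^I_{n_k+1}$. The node of $x^J$ on this level has the same parent and label $0$, so it is later than $t$. By (2.3),
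$$f(\mathbf v_{x^I})-f(\mathbf v_{x^J})\equiv p_tf(\mathbf u_{\pi_k})\not\equiv0\pmod{p_tQ_{n_k}}.$$
Thus $I\mapsto f(\mathbf v_{x^I})$ embeds the power set of $\omega$ in $\mathbb Z$, which is impossible.

Hence a finite set $Z\subseteq\Omega^2$ meets $[\pi]$ for every visible $\pi$. Let $n$ be even and $j<n$. Since $\mathbf e_j$ lies in the rational span of the $\mathbf u_\pi$ ($\pi\in\Omega_n$), we have
$$M_n\mathbf e_j=\sum_{\pi\in\Omega_n}\Phi(\mathbf e_j,\mathbf v_\pi)\,\mathbf u_\pi .$$
Apply $f$ and reduce modulo $Q_n$. Only the visible places contribute. By (2.4), each of their vectors $\mathbf v_\pi$ may be replaced by some $\mathbf v_\alpha$ with $\alpha\in Z$. So, on the first $n$ coordinates, $M_n\mathbf f$ is congruent modulo $n!\,M_n$ to an integer combination of the $\mathbf v_\alpha$ ($\alpha\in Z$).

Let $\Delta$ be a minor of order $|Z|+1$ of the matrix with rows $\mathbf f$ and $\mathbf v_\alpha$ ($\alpha\in Z$). Then $M_n\Delta\equiv0\pmod{n!\,M_n}$ for all large even $n$, so $\Delta=0$. The rows are therefore dependent. As the $\mathbf v_\alpha$ are independent, a nonzero multiple of $\mathbf f$ lies in the group they generate. Thus $\mathbf f\in\overline G^2$. $\square$

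**Proof of Theorem 1.3(ii).** Recall that $\widehat{\mathbb Z}/\mathbb Z$ is torsion-free and that $\Phi$ is integral whenever one argument is in $S$. So Lemma 3.1 gives, for $\mathbf g\in\overline G^2$,
$$\Phi(\mathbf v_x,\mathbf g)\in\mathbb Z\text{ for all }x\in Y^1\cup C\iff\mathbf g\in G^2_{C^\perp}.\tag{3.1}$$
The group $G^2_{C^\perp}$ is invariant under $A^\top$, and $\Phi(\mathbf v_xa_l,\mathbf g)=\Phi(\mathbf v_x,\mathbf ga_l^\top)$. Hence $\Phi$ is integral on $G^1_C\times G^2_{C^\perp}$.

Conversely, a homomorphism $f:G^1_C\to\mathbb Z$ equals $\Phi(\ ,\mathbf f)$ for the unique $\mathbf f\in P$ given by its values on $S$. Main Lemma 3.2 gives $\mathbf f\in\overline G^2$, and (3.1) gives $\mathbf f\in G^2_{C^\perp}$.

Under these identifications the evaluation map is the inclusion $G^1_C\subseteq G^1_{C^{\perp\perp}}$. It is onto exactly when $C=C^{\perp\perp}$. $\square$

## 4. Homomorphisms

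Again let $d=1$, and fix a homomorphism $\sigma:G^1_\emptyset\to\overline G^1$. Since $\emptyset^\perp=2^\omega$, Theorem 1.3(ii) gives an adjoint $\tau:G^2_\emptyset\to\overline G^2$ with
$$\Phi(\mathbf h\sigma,\mathbf g)=\Phi(\mathbf h,\mathbf g\tau).$$
Let $V$ be the rational span of the $a_l$. For $b\in V$ put
$$\Sigma(b)=\bigcup_{\mathbf g\in G^2_\emptyset}\operatorname{supp}(\mathbf g\tau-\mathbf gb^\top)\subseteq\Omega^2 .$$
Our aim is to find $b$ with $\Sigma(b)$ finite.

**Lemma 4.1.** *If $O_i$ ($i\in\omega$) are pairwise disjoint open subsets of $\Omega^2$, then for some $b\in V$ the set $\Sigma(b)$ meets only finitely many $O_i$.*

**Proof.** Suppose not. Call $x\in Y^1$ *modest* if almost all its labels are $0$ and, for each place $\pi$ that it hits, $[\pi]$ lies in some $O_i$. The branch with all labels $0$ is modest. We prove:

$(*)$ *Given a modest $x$ and $k,N\ge1$, there is a modest $x'$ that agrees with $x$ up to level $N$ and satisfies $\mathbf v_{x'}\sigma\notin K^1_k$.*

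This suffices. Indeed, $K^1_k$ is $\mathbb Z$-adically closed. So by (2.4), every free branch agreeing with $x'$ up to a high enough level is also mapped outside $K^1_k$. Applying $(*)$ for $k=1,2,\dots$ and passing to the limit, we get $x\in Y^1$ with $\mathbf v_x\sigma$ in no $K^1_k$. This contradicts Lemma 2.4.

For $(*)$ we may assume $\mathbf v_x\sigma\in K^1_k$. Let $V_k$ be the finite set of all sums of at most $2k\cdot k!$ terms $\pm a_l$ with $l\in\Lambda_k$, including $0$. The places hit by $x$ use only finitely many $O_i$. So for each $b\in V_k$ there is $\mathbf g_b\in G^2_\emptyset$ such that the support of
$$\mathbf g_b'=k!\,\mathbf g_b\tau-\mathbf g_bb^\top=\sum_\alpha\lambda^b_\alpha\mathbf v_\alpha$$
contains a point $\alpha_b$ of an unused $O_i$. Replacing $\mathbf g_b$ by a multiple, we make all $\lambda^b_\alpha$ integers.

Let $Z=\{\alpha_b:b\in V_k\}$. Choose positive integers $\zeta_\alpha$ ($\alpha\in Z$) such that
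$$\lambda^b:=\sum_{\alpha\in Z}\zeta_\alpha\lambda^b_\alpha\ne0\qquad\text{for all }b\in V_k.$$
This is possible because only finitely many nonzero linear forms are involved. Now take an even $n$ so large that:

* $n$ exceeds $N$, $2k\cdot k!$, all $\zeta_\alpha$, all $|\lambda^b|$, and the levels of the nodes of $x$ with nonzero label;
* the points in the supports of the $\mathbf g'_b$ determine distinct places of level $n$;
* for $\alpha\in Z$, the set $[\alpha|n]$ lies in the $O_i$ containing $\alpha$.

Define $\xi(\alpha|n)=\zeta_\alpha$ for $\alpha\in Z$, and let $\xi$ vanish elsewhere on $\Omega_n$. Let $x'$ have the same labels as $x$, except that the label of $t=x'_{n+1}$ is $\xi$. This label is admissible, and $x'$ is modest.

Suppose $\mathbf v_{x'}\sigma\in K^1_k$, and put $\mathbf h=k!\,(\mathbf v_{x'}-\mathbf v_x)\sigma$. We compute $\mathbf h$ modulo $q_t$ in two ways. Since $x_{n+1}$ is later than $t$, (2.3) gives
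$$\mathbf h\equiv p_t\,k!\,\mathbf u_t\sigma\pmod{q_t}.$$
On the other hand, $\mathbf h$ is a sum of at most $2k\cdot k!$ terms $\pm\mathbf e_j$ or $\pm\mathbf v_za_l$, with $z\in X^1$ and $l\in\Lambda_k$. Applying (2.3) to each branch $z$, we get
$$\mathbf h\equiv\mathbf h'+p_t\,\mathbf u_tb\pmod{q_t}.$$
Here $b\in V_k$ collects the terms with $z_{n+1}=t$, and $\mathbf h'$ is a sum of at most $n$ vectors $\pm\mathbf e_j$ or $\pm\mathbf v_ra_l$ with $r$ earlier than $t$.

Comparison shows that $\mathbf h'\in p_tP$. By (I), $\mathbf h'=0$. Hence $k!\,\mathbf u_t\sigma\equiv\mathbf u_tb\pmod{Q_n}$. Taking the scalar product with $\mathbf g_b$ and using (2.5), we obtain
$$0\equiv\Phi(\mathbf u_t,\mathbf g'_b)\equiv M_n\lambda^b\pmod{n!\,M_n}.$$
This is impossible, since $0<|\lambda^b|<n$. So $(*)$ holds. $\square$

**Lemma 4.2.** *There are $m\ge1$ and $a\in A$ such that $m\sigma-a$ has finite rank.*

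**Proof.** Choose pairwise disjoint nonempty clopen sets $D_i\subseteq Y^2$, and apply Lemma 4.1 to the sets $D_i\times\Lambda$. We get $b\in V$ and a nonempty clopen $D\subseteq Y^2$ with $\Sigma(b)\cap(D\times\Lambda)=\emptyset$.

Suppose $\Sigma(b)$ is infinite. Apply Lemma 2.2 to the places $\pi$ for which $[\pi]$ meets $\Sigma(b)$. No finite set meets all these $[\pi]$, so there are pairwise disjoint open sets $O_i$, each meeting $\Sigma(b)$. We may remove the clopen set $D\times\Lambda$ from each of them. Choose also pairwise disjoint nonempty clopen sets $D_i'\subseteq D$.

Apply Lemma 4.1 to the $O_i$ and the $D'_i\times\Lambda$ together, obtaining $b'\in V$. For some $y\in D$, the set $\{y\}\times\Lambda$ misses both $\Sigma(b)$ and $\Sigma(b')$. But the support of $\mathbf v_y(b-b')^\top$ lies both in $\{y\}\times\Lambda$ and in $\Sigma(b)\cup\Sigma(b')$. Hence $b=b'$. This is absurd, because $\Sigma(b)$ meets every $O_i$.

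So $\Sigma(b)$ is finite. Take $m\ge1$ with $a=mb\in\sum_l\mathbb Za_l$. The image of $m\tau-a^\top$ has finite rank. The map $m\sigma-a$ kills all elements orthogonal to this image, so it has finite rank too. $\square$

**Proof of Theorem 1.3(iii).** Let $\sigma:G^1_C\to G^1_{C'}$. Apply Lemma 4.2 to its restriction to $G^1_\emptyset$, and put $\varphi=m\sigma-a:G^1_C\to P$. The pure closure $E$ of $S\varphi$ is a finitely generated summand of $P$ contained in $G^1_{C'}$. Since $G^1_C/S$ is divisible and $P/E$ is reduced, $\varphi$ maps all of $G^1_C$ into $E$.

By (ii) we may write $\mathbf h\varphi=\sum_i\Phi(\mathbf h,\mathbf g_i)\mathbf h_i$, with finitely many $\mathbf g_i\in G^2_{C^\perp}$ and $\mathbf h_i\in G^1_{C'}$. Modulo $m$, each $\mathbf g_i$ and $\mathbf h_i$ is congruent to an element of $S$. Hence
$$\varphi=\varphi_0+m\varphi_1,\qquad\varphi_0\in\mathfrak F,\quad\varphi_1\in\operatorname{Fin}(G^1_C,G^1_{C'}).$$
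The matrix $a+\varphi_0\in A$ acts as $m(\sigma-\varphi_1)$, so its entries are divisible by $m$. As $A$ is pure in $\mathfrak B$, we obtain $\sigma=a'+\varphi_1$ with $a'\in A$.

If $a'\in\mathfrak F$, then $\sigma$ has finite rank. Otherwise, for each $x\in C$ the support of $\mathbf v_xa'\in G^1_{C'}$ meets $\{x\}\times\Lambda$, and so $C\subseteq C'$. Conversely, if $C\subseteq C'$, every element of $A$ maps $G^1_C$ into $G^1_{C'}$. $\square$

This completes the proof of Theorem 1.3.

## 5. Reflexivity of Borel groups

**Proof of Theorem 1.1.** Write $\psi$ in the normal form
$$\forall u\ \exists z\ \forall w\ \neg\theta(u,z,w),$$
where the variables range over $2^\omega$ and $\theta$ is $\Pi^0_2$. Split $2^\omega$ into three clopen sets $C,U,U'$, identified recursively with $2^\omega$, $2^\omega$ and $2^\omega\times2^\omega$. Let $\Gamma$ be the symmetric relation with the following pairs:

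* $u\in U$ is related to $(u,z)\in U'$ for every $z$;
* $w\in C$ is related to $(u,z)\in U'$ if $\theta(u,z,w)$ holds.

Then $\Gamma$ is $\Pi^0_2$, and
$$C^\perp=C\cup U\cup\{(u,z)\in U':\forall w\,\neg\theta(u,z,w)\}.$$
Every point of $U'$ is related to a point of $U\subseteq C^\perp$. Therefore
$$C^{\perp\perp}=C\cup\{u\in U:\neg\exists z\,\forall w\,\neg\theta(u,z,w)\}.$$
So $C=C^{\perp\perp}$ if and only if $\psi$ holds.

Take $A=\mathbb Z\oplus\mathfrak F$ and $G=G^1_C$. By Theorem 1.3, $G$ is $F_\sigma$, and it is reflexive if and only if $\psi$ holds. If $G$ is a dual group, its evaluation map splits. But $G^{**}/G=G^1_{C^{\perp\perp}}/G$ is divisible and $G^{**}$ is reduced, so in that case $G^{**}=G$. Reflexive groups are dual groups, and the equivalences follow.

Finally, $\Gamma_0$ can be taken recursive, and $\Lambda=\{0\}$. Each step of Section 2 is then a search for the first object satisfying a decidable condition. So the trees and the map $t\mapsto\mathbf v_t$ are recursive, and $G$ has the same definition in every model of ZFC. $\square$

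The examples in the introduction use the standard facts that "$r$ is constructible" is $\Sigma^1_2$ and "$r=0^\#$" is $\Pi^1_2$; see [16, §§13, 14].

**Remark.** The class $\Pi^1_3$ is exact in this setting. Let $S\subseteq G\subseteq_*\mathbb D$ be Borel, and suppose that $\Phi$ identifies $G^*$ with a subgroup of $\mathbb D$. Then $G^*$ is $\mathbf\Pi^1_1$ and $G^{**}$ is $\mathbf\Pi^1_2$. So the assertion $G^{**}\subseteq G$ is $\Pi^1_3$ in a code for $G$.

A complete separable metric rules out all the rigid examples. The next result applies in particular to $G_\delta$ subgroups of $P$.

**Proposition 5.1.** *Let $G$ be a reflexive group of infinite rank that admits a Polish group topology. Then $G\cong P$, or $G$ has a summand isomorphic to $S$. In particular $G\cong G\oplus\mathbb Z$, and $\operatorname{End}G/\operatorname{Fin}G$ is uncountable.*

**Proof.** By Dudley's theorem [7], every homomorphism from a completely metrizable group to $\mathbb Z$ is continuous. Let $U_n$ ($n\in\omega$) be a neighborhood base at $0$. Let $N_n$ be the intersection of the kernels of all $f\in G^*$ that vanish on $U_n$. Then $G^*=\bigcup_n(G/N_n)^*$.

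Each $N_n$ is open, so $G/N_n$ is countable. It embeds in a product of copies of $\mathbb Z$ and is therefore free. If some $G/N_n$ has infinite rank, it splits off. Otherwise $G^*$ is countable, hence free, and $G\cong G^{**}\cong P$. The last assertions hold for $S$ and $P$, and pass from a summand to $G$. $\square$

## 6. Endomorphism rings of reflexive groups

In this section $\Gamma$ is the equality relation. Then $C^\perp=2^\omega\setminus C$, so all the groups $G^d_C$ are reflexive. Put $H_1=G^1_\emptyset$ and $H_2=\overline G^2$. These are $F_\sigma$ groups, dual to each other. Since $A\cap\operatorname{Fin}H_1=\mathfrak F$, we have
$$\operatorname{End}H_1=A+\operatorname{Fin}H_1,\qquad\operatorname{End}H_1/\operatorname{Fin}H_1\cong A/\mathfrak F.\tag{6.1}$$

**Proof of Corollary 1.4.** Take $A=\mathbb Z\oplus\mathfrak F$. An injective endomorphism of $H_d$ is a nonzero scalar plus a map of finite rank. On $\mathbb Q\otimes H_d$ it therefore has Fredholm index $0$, so its cokernel cannot be $\mathbb Z$. Thus $H_d\not\cong H_d\oplus\mathbb Z$.

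For the last statement use the groups $G^1_{C(I)}$, where $I\subseteq2^\omega$ and
$$C(I)=\{0^\frown x:x\in I\}\cup\{1^\frown x:x\notin I\}.$$
These sets are pairwise incomparable, so Theorem 1.3(iii) applies. $\square$

**Proof of Theorem 1.2.** The implication (c)$\Rightarrow$(a) is immediate. For (b)$\Rightarrow$(c), apply (6.1) to the preimage $A$ of $R$ in $\mathfrak B$, which is countable and pure.

Assume (a). We first show that finite subsets $E\subseteq G$ and $E'\subseteq G^*$ lie in finitely generated subgroups $U\subseteq G$ and $U'\subseteq G^*$ that are dual to each other under evaluation. Let $N$ be the common kernel of $E'$. Then $G/N$ is finitely generated and free. Choose a finitely generated summand $U\supseteq E$ with $U+N=G$. The subgroup $U\cap N$ is a summand of $U$, hence of $G$ and of $N$. Write $N=(U\cap N)\oplus N'$. Then $G=U\oplus N'$, and the annihilator $U'$ of $N'$ is as required.

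Let $\tilde R$ be a countable subring of $\operatorname{End}G$ mapping onto $R$. Take a countable elementary submodel $\mathfrak N$ of a sufficiently large $\mathfrak H(\chi)$ containing $G$ and $\tilde R$. Put $G_0=G\cap\mathfrak N$ and $G_0'=G^*\cap\mathfrak N$. By the preceding paragraph and elementarity, $(G_0,G_0')$ is the union of an increasing sequence of finitely generated dual pairs. Each pair splits off orthogonally from the next. So $G_0$ and $G_0'$ have dual bases, which are infinite because $R\ne0$.

Each $r\in\tilde R$ preserves $G_0$, and its adjoint preserves $G_0'$. Its matrix therefore belongs to $\mathfrak B$. By elementarity, this matrix lies in $\mathfrak F$ exactly when $r\in\operatorname{Fin}G$. We obtain an embedding $R\to\mathfrak B/\mathfrak F$.

To see that the embedding is pure, suppose the matrix of $r$ lies in $m\mathfrak B+\mathfrak F$. Every matrix in $\mathfrak F$ is induced by an element of $\operatorname{Fin}G\cap\mathfrak N$. So $G_0(r-c)\subseteq mG_0$ for some $c\in\operatorname{Fin}G\cap\mathfrak N$. By elementarity $G(r-c)\subseteq mG$, that is, $r-c\in m\operatorname{End}G$. Since $R$ is pure in $\operatorname{End}G/\operatorname{Fin}G$, the class of $r$ lies in $mR$. This proves (b). $\square$

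We close with three instances of (6.1).

1. Let $R$ be a countable ring with free additive group. In the last proof take $G=R^{(\omega)}$ and $\tilde R=R$. Then $A=R\oplus\mathfrak F$, and $\operatorname{End}H_1=R\oplus\operatorname{Fin}H_1$.

2. Define $\varepsilon\in\mathfrak B$ by $\mathbf e_{2j}\varepsilon=j!\,\mathbf e_{2j+1}$ and $\mathbf e_{2j+1}\varepsilon=0$. Its class in $\mathfrak B/\mathfrak F$ is nonzero and divisible, and $\mathbb Z\oplus\mathbb Q\varepsilon$ is a pure subring. So $\operatorname{End}H/\operatorname{Fin}H$ can be countable and contain a copy of the group $\mathbb Q$, with $H$ reflexive and $F_\sigma$.

3. Fix $k\ge1$, and let $A$ be generated by $\mathfrak F$, the shift $s:\mathbf e_j\mapsto\mathbf e_{j+k}$ and $s^\top$. This ring is pure in $\mathfrak B$, and $A/\mathfrak F=\mathbb Z[s,s^{-1}]$. The shift shows that $H_1\cong H_1\oplus\mathbb Z^k$. Conversely, an isomorphism of $H_1$ onto a summand of corank $n$ is a unit modulo $\operatorname{Fin}H_1$, hence congruent to some $\pm s^i$. Comparing Fredholm indices gives $n=ik$. Thus $H_1\cong H_1\oplus\mathbb Z^n$ if and only if $k\mid n$. This is a reflexive $F_\sigma$ version of the examples of Eklof and Shelah [10].

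## References

[1] S. A. Amitsur, Generalized polynomial identities and pivotal monomials, Trans. Amer. Math. Soc. 114 (1965), 210–226.

[2] H. Bass, Finitistic dimension and a homological generalization of semi-primary rings, Trans. Amer. Math. Soc. 95 (1960), 466–488.

[3] A. Blass, R. Göbel, Subgroups of the Baer-Specker group with few endomorphisms but large dual, Fund. Math. 149 (1996), 19–29.

[4] M. Brešar, P. Šemrl, On locally linearly dependent operators and derivations, Trans. Amer. Math. Soc. 351 (1999), 1257–1275.

[5] A. L. S. Corner, R. Göbel, Prescribing endomorphism algebras, a unified treatment, Proc. London Math. Soc. (3) 50 (1985), 447–479.

[6] A. L. S. Corner, R. Göbel, Essentially rigid floppy subgroups of the Baer-Specker group, Manuscripta Math. 94 (1997), 319–326.

[7] R. M. Dudley, Continuity of homomorphisms, Duke Math. J. 28 (1961), 587–594.

[8] M. Dugas, R. Göbel, Endomorphism rings of separable torsion-free abelian groups, Houston J. Math. 11 (1985), 471–483.

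[9] P. C. Eklof, A. H. Mekler, *Almost Free Modules: Set-theoretic Methods*, North-Holland, 1990.

[10] P. C. Eklof, S. Shelah, On groups $A$ such that $A\oplus\mathbb Z^n\cong A$, in *Abelian Group Theory (Oberwolfach, 1985)*, Gordon and Breach, 1987, 149–163.

[11] L. Fuchs, *Infinite Abelian Groups*, Vols. I and II, Academic Press, 1970 and 1973.

[12] R. Göbel, S. Shelah, Some nasty reflexive groups, Math. Z. 237 (2001), 547–559.

[13] R. Göbel, S. Shelah, Decompositions of reflexive modules, Arch. Math. 76 (2001), 166–181.

[14] R. Göbel, S. Shelah, Reflexive subgroups of the Baer-Specker group and Martin's axiom, arXiv:math/0009062.

[15] W. T. Gowers, B. Maurey, Banach spaces with small spaces of operators, Math. Ann. 307 (1997), 543–568.

[16] A. Kanamori, *The Higher Infinite*, Springer, 1994.

[17] J. Rickard, Pathological abelian groups: a friendly example, arXiv:1904.09327.

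[18] S. Shelah, Reflexive abelian groups and measurable cardinals and full MAD families, arXiv:math/0703493.

[19] E. Specker, Additive Gruppen von Folgen ganzer Zahlen, Portugaliae Math. 9 (1950), 131–140.
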